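\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,236mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Bir}{{\rm Bir}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Large automorphism groups of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
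We prove that the automorphism group of a Fano manifold $X$ of dimension $n$ has at most $\bigl(n^n(-K_X)^n\bigr)^C$ connected components, where $C$ is an absolute constant. It follows that the largest finite automorphism group of a Fano $n$-fold of Picard number one has order $n^{\Theta(n)}$, the growth rate of the Fermat hypersurfaces. The same holds for K\"ahler--Einstein Fano manifolds. It fails for arbitrary Fano manifolds: we construct examples with finite automorphism groups of order at least $3^{n^2/6}$. We also obtain bounds for Calabi--Yau and canonically polarized manifolds.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Since Hurwitz proved his bound $84(g-1)$ for curves, one of the first questions about any class of complex projective varieties has been how large their automorphism groups can be. For smooth hypersurfaces the answer is due to Yang--Yu--Zhu~\cite{YYZ25} and Esser--Li~\cite{EL25}: with finitely many exceptions, the Fermat hypersurface is the most symmetric one of its dimension and degree. In the Fano range, the Fermat hypersurface of degree $n+1$ in $\P^{n+1}$ has
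\begin{equation}\label{eq:fermat}
(n+1)^{n+1}(n+2)!=n^{(2+o(1))n}
\end{equation}
automorphisms. For $n=3$ this is the group of order $30720$ that heads Zhu's classification of the automorphism groups of smooth quartic threefolds~\cite{Zhu26}.

These results rest on the fact that the group acts on $\P^{n+1}$. A general Fano manifold has no comparably small embedding. In dimension three one can use the classification of Fano threefolds (see~\cite{KPS18}, \cite{PS17}, \cite{Kon24}). In arbitrary dimension, the boundedness of Fano manifolds~\cite{KMM92} shows that the finite automorphism groups have bounded order, and there are explicit restrictions on symmetric groups and abelian $p$-groups (\cite{EJM23}, \cite{KZ24}). To our knowledge, however, the bounds for the whole group that follow from the literature are at least doubly exponential in $n$, even for Picard number one. They come from Szab\'o's bound~\cite{Sza96}, or from Jordan's theorem~\cite{Col07} applied to a plurianticanonical embedding. Our first result gives the true order of growth. We write $\Aut^0(X)$ for the identity component of $\Aut(X)$.

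\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ be a Fano manifold of dimension $n\geq2$ that has Picard number one or admits a K\"ahler--Einstein metric. Then
$$
|\Aut(X)/\Aut^0(X)|\leq n^{Cn}.
$$
\end{theorem}

For $n\geq3$, the Fermat hypersurface of degree $n+1$ belongs to both classes (see~\cite{Tia87} for the metric). By~\eqref{eq:fermat}, the theorem is therefore optimal up to the value of $C$.

We deduce it from a bound for polarized manifolds. For an ample line bundle $L$ on $X$, let $\Gamma(X,L)$ be the group of connected components of $\Aut(X,L)=\{g\in\Aut(X)\mid g^*L\cong L\}$.

\begin{theorem}\label{thm:polarized}
There is an absolute constant $C$ with the following property. Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $L$ be an ample line bundle such that $L-K_X$ is nef. Put $B=(n+3)^{7n}L^n$.
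\begin{enumerate}
\item Every solvable subgroup of $\Gamma(X,L)$ has order at most $B^{10}$.
\item Suppose that $H^i(X,\cO_X)=0$ for all odd $i$ and that $\chi(X,\cO_X)\leq2^n$. Then
$$
|\Gamma(X,L)|\leq n^{Cn}(L^n)^{60}.
$$
\item In all cases, $|\Gamma(X,L)|\leq B^{C\log\log B}$.
\end{enumerate}
\end{theorem}

Part (2) applies to every Fano manifold with $L=-K_X$, in which case $\Aut(X,L)=\Aut(X)$. It also applies to polarized hyperk\"ahler manifolds and to polarized strict Calabi--Yau manifolds of even dimension. Parts (1) and (3) cover in addition all Calabi--Yau and canonically polarized manifolds.

For varieties of general type, bounds that are polynomial or linear in the volume are due to Catanese--Schneider~\cite{CS95} and Xiao~\cite{Xia96} for abelian groups, and to Szab\'o~\cite{Sza96}, Zhang~\cite{Zha07}, and Hacon--McKernan--Xu~\cite{HMX13} for arbitrary groups. In those works the dimension is regarded as fixed. The point of Theorem~\ref{thm:polarized} is its dependence on the dimension.

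One might expect Theorem~\ref{thm:main} to hold for all Fano manifolds. It does not, and so the degree cannot be removed from Theorem~\ref{thm:polarized}(2) even in the Fano case.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item For every $n\geq5$, there is a Fano manifold of dimension $n$ whose automorphism group is finite of order at least $3^{n^2/6}$.
\item Fix $\rho\geq2$. For all large $n$, there is a Fano manifold of dimension $n$ and Picard number $\rho$ whose automorphism group is finite of order at least $n^{(\rho+1-o(1))n}$.
\end{enumerate}
\end{theorem}

Smooth quartic threefolds are birationally superrigid~\cite{IM71}, so the classification in~\cite{Zhu26} also describes their birational automorphism groups. In higher dimension we obtain the following.

\begin{corollary}\label{cor:rigid}
For $n\geq3$, let $b(n)$ be the largest order of $\Bir(X)$ for a birationally superrigid Fano manifold $X$ of dimension $n$. Then $(n^2/e)^n\leq b(n)\leq n^{Cn}$.
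\end{corollary}

We do not determine the best constant $C$ in Theorem~\ref{thm:main}, nor the extremal manifolds. We also do not prove an upper bound in terms of $n$ alone that matches Theorem~\ref{thm:examples}(1). See Remark~\ref{rem:open}.

The proof of Theorem~\ref{thm:polarized} has three steps. An abelian group acts diagonally in a projective embedding and preserves the fibers of the logarithmic Gauss map (see~\cite{Kap91}, \cite{Huh13} for this map). The coordinates of that map have small degree regardless of the size of the ambient space. This gives a bound that is linear in $L^n$ (Proposition~\ref{prop:abelian}).

For a nilpotent group we find a small orbit, by passing repeatedly either to the fixed locus of a central element or to the quotient by it (Proposition~\ref{prop:orbit}). Fixed loci of central elements have long been used to bound automorphism groups; compare~\cite{Sza96} and~\cite{Zha07}. Here the difficulty is that a loss of $n^{O(n)}$ at each stage would be far too much. We avoid it by keeping track of the nefness of a fixed twist of the tangent bundle. This property survives both operations, so a single very ample multiple of the polarization serves throughout the induction.

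The last step passes from nilpotent groups to arbitrary ones. It uses the theorem of P\'alfy and Wolf, a rank bound of Koll\'ar--Zhuang~\cite{KZ24}, and the classification of finite simple groups. The classification is not needed for Theorem~\ref{thm:polarized}(1) or for Theorem~\ref{thm:examples}.

\section{Notation and conventions}\label{sec:notation}
We work over $\C$. Varieties are irreducible, and a \emph{manifold} is a smooth projective variety. We write line bundles additively, except when we tensor them with vector bundles. Apart from Section~\ref{sec:examples} and the proof of Theorem~\ref{thm:examples}, the pair $(X,L)$ is as in Theorem~\ref{thm:polarized}, and
$$
\nu=n+3,\qquad H=\nu^3L,\qquad B=\nu^{7n}L^n.
$$

\noindent{\bf (2.1)} The group $\Aut(X,L)$ is linear algebraic. Its identity component $\Aut^0(X,L)$ does not change when $L$ is replaced by a positive multiple, because the $m$-torsion of $\Pic(X)$ is finite for each $m$.

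Every subgroup $G\subset\Gamma(X,L)$ is the image of a finite subgroup $\widetilde G\subset\Aut(X,L)$, by~\cite[Lemme~5.11]{BS64}. If we choose $\widetilde G$ minimal, then the kernel of $\widetilde G\to G$ lies in every maximal subgroup of $\widetilde G$, and hence in its Frattini subgroup. In particular, a nilpotent $G$ is the image of a nilpotent $\widetilde G$.

\smallskip
\noindent{\bf (2.2)} We use B\'ezout's theorem in the following form~\cite[Example~12.3.1]{Ful98}. Let $M$ be a very ample line bundle on a projective variety $Z$. Let $Z_1,\dots,Z_s$ be the irreducible components, with reduced structure, of the common zero locus of some sections of $M$. Then
$$
\sum_{i=1}^s M^{\dim Z_i}\cdot Z_i\leq M^{\dim Z}.
$$

\noindent{\bf (2.3)} Let $Z$ be a manifold of dimension $f$. We need two facts on adjoint bundles.
\begin{enumerate}
\item[(a)] If $M$ is ample and $c>\binom{f+1}2$, then $K_Z+cM$ is globally generated~\cite{AS95}.
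\item[(b)] If $M$ is ample and globally generated and $N$ is nef, then $K_Z+(f+2)M+N$ is very ample~\cite[Example~1.8.23]{Laz04}.
\end{enumerate}

\begin{lemma}\label{lem:very-ample}
Let $Z$ be a manifold of dimension $f\leq n$, let $M$ be an ample line bundle on $Z$, and let $a$ be a positive integer such that $aM-K_Z$ is nef. Then $mM$ is very ample for every integer $m\geq\nu\bigl(a+(n+1)^2\bigr)$. In particular, $H$ is very ample on $X$.
\end{lemma}
\begin{proof}
Put $c=(n+1)^2$. By (a), both $K_Z+(c-1)M$ and $K_Z+cM$ are globally generated, so the latter is also ample. By (b), the line bundle
$$
K_Z+(f+2)(K_Z+cM)+(f+3)(aM-K_Z)+jM=\bigl((f+2)c+(f+3)a+j\bigr)M
$$
is very ample for all $j\geq0$. For the last assertion, take $a=1$ and use $1+(n+1)^2\leq\nu^2$.
\end{proof}

\noindent{\bf (2.4)} A \emph{section} of a finite group is a quotient of one of its subgroups. The \emph{sectional $2$-rank} of the group is the largest $r$ such that $C_2^r$ is a section, where $C_2$ is the cyclic group of order two.

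\section{Examples and abelian groups}
We first construct the manifolds of Theorem~\ref{thm:examples}, whose large symmetry groups are diagonal. We then bound abelian groups in general.

\subsection{The examples}\label{sec:examples}
The ambient spaces below are towers of projective bundles, of the kind Debarre used to construct Fano manifolds of high degree~\cite[Chapter~5]{Deb01}.

\begin{example}\label{ex:tower}
Fix integers $k\geq2$ and $s\geq r\geq3$. Let $Y_1=\P^s$, with coordinates $x_{1,0},\dots,x_{1,s}$, and let $\xi_1=\cO(1)$. For $2\leq j\leq k$, let
$$
Y_j=\P\bigl(\cO^{\oplus r}\oplus\cO(r\xi_{j-1})\bigr)\longrightarrow Y_{j-1}
$$
be the bundle of one-dimensional quotients, and let $\xi_j$ be its tautological line bundle. We omit pullbacks from the notation. The direct summands give fiber coordinates
$$
x_{j,1},\dots,x_{j,r}\in H^0(Y_j,\xi_j),\qquad z_j\in H^0(Y_j,\xi_j-r\xi_{j-1}).
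$$
Put $e_j=r^{k+1-j}$, so that $e_{j-1}=re_j$ and $e_k=r$. Define $F_j\in H^0(Y_j,e_j\xi_j)$ by
$$
F_1=\sum_{i=0}^sx_{1,i}^{e_1},\qquad F_j=\sum_{i=1}^rx_{j,i}^{e_j}+z_j^{e_j}F_{j-1}.
$$
Let $D_j\subset Y_j$ be the divisor of $F_j$, and set $X(k,r,s)=D_k$. Its dimension is $s+(k-1)r-1$. For $r=4$, the general fiber of $X(k,r,s)\to Y_{k-1}$ is the Fermat quartic threefold.
\end{example}

\begin{proposition}\label{prop:tower}
The scheme $X=X(k,r,s)$ is a Fano manifold. Its automorphism group is finite, and
$$
|\Aut(X)|\geq s!\cdot r^{ks+rk(k-1)/2}.
$$
If $r\geq4$, then $X$ has Picard number $k$.
\end{proposition}
\begin{proof}
The divisor $D_1$ is smooth. Let $j\geq2$, assume that $D_{j-1}$ is smooth, and take a point of $D_j$. If some $x_{j,i}$ is nonzero there, then so is $\partial F_j/\partial x_{j,i}$. Otherwise $z_j\neq0$ and $F_{j-1}=0$, and $F_j$ has a nonzero derivative along the base. Hence $D_j$ is smooth. It is connected, because its fibers over $Y_{j-1}$ are hypersurfaces in $\P^r$. The fiber over $y$ is
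\begin{equation}\label{eq:fiber}
x_{j,1}^{e_j}+\cdots+x_{j,r}^{e_j}+F_{j-1}(y)z_j^{e_j}=0,
\end{equation}
which is singular exactly when $y\in D_{j-1}$.

From $K_{Y_j}=K_{Y_{j-1}}+r\xi_{j-1}-(r+1)\xi_j$ and adjunction, we get
$$
-K_X=\bigl((s+1-r)\xi_1+\xi_2+\cdots+\xi_k\bigr)\big|_X.
$$
Each $\xi_j$ is globally generated. Every curve in $Y_k$ has positive $\xi_j$-degree for the least $j$ such that its image in $Y_j$ is a curve. Thus $-K_X$ is globally generated and positive on all curves, so it is ample.

Let $G=\Aut^0(X)$. By Blanchard's lemma~\cite[Proposition~4.2.1]{BSU13}, $G$ acts on $Y_{k-1},\dots,Y_1$ compatibly with the projections. By~\eqref{eq:fiber} and descending induction, it preserves $D_j$ for all $j<k$. A smooth hypersurface of degree at least three in a projective space of dimension at least three has only finitely many linear automorphisms~\cite{MM63}. Hence $G$ acts trivially on $Y_1$. If $G$ acts trivially on $Y_{j-1}$ and $j<k$, then the same fact, applied to the general fiber~\eqref{eq:fiber}, shows that it acts trivially on $Y_j$. Finally, the general fiber of $X\to Y_{k-1}$ is a smooth hypersurface of degree $r$ in $\P^r$. It is anticanonically embedded, so its automorphism group is finite. Therefore $G$ is trivial, and the linear algebraic group $\Aut(X)$ is finite.

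We may multiply each $x_{j,i}$ with $i\geq1$ by an arbitrary $e_j$-th root of unity. This defines a subgroup of the torus of the toric variety $Y_k$ that preserves $X$ and has order
$$
e_1^s(e_2\cdots e_k)^r=r^{ks+rk(k-1)/2}.
$$
It acts faithfully on $X$, since $X$ meets the open orbit. The permutations of $x_{1,1},\dots,x_{1,s}$ also act on $X$, and no nontrivial one acts diagonally on $Y_1$. This gives the lower bound.

Let $r\geq4$. All fibers of the flat morphism $X\to Y_{k-1}$ are integral. By the Lefschetz theorem, the Picard group of the generic fiber is generated by $\xi_k$. So $\Pic(X)$ is freely generated by $\xi_1,\dots,\xi_k$.
\end{proof}

\subsection{The logarithmic Gauss map}
Let $\T$ be an algebraic torus, and let $U\subset\T$ be a smooth closed subvariety of dimension $n$. Its \emph{logarithmic Gauss map} is
$$
\gamma\colon U\longrightarrow{\rm Gr}(n,{\rm Lie}\,\T),\qquad x\longmapsto x^{-1}T_xU.
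$$
The next lemma is the analogue for tori of a result of Griffiths--Harris on abelian varieties~\cite{GH79}. Their argument carries over, and we include it.

\begin{lemma}\label{lem:gauss}
Let $S$ be the identity component of $\{t\in\T\mid tU=U\}$. For very general $x\in U$, the component through $x$ of the fiber of $\gamma$ is $Sx$.
\end{lemma}
\begin{proof}
Let $x$ be a point where $d\gamma$ has maximal rank. The fiber of $\gamma$ is smooth at $x$; let $F$ be its component through $x$. Clearly $Sx\subset F$.

In suitable linear coordinates on ${\rm Lie}\,\T$, the germ $\log(x^{-1}U)$ is the graph of a holomorphic map $\varphi$ defined near $0\in\C^n$, and $\gamma$ is identified with $d\varphi$. The fibers of $\gamma$ are the leaves of the distribution $\Delta=\{v\mid d^2\varphi(v,\cdot)=0\}$. Let $u,v$ be local sections of $\Delta$, and let $w$ be a constant vector field. Differentiating $d^2\varphi(u,v)=0$ along $w$ gives $d^3\varphi(u,v,w)=0$. Differentiating $d^2\varphi(v,w)=0$ along $u$ then gives $d^2\varphi(\partial_uv,w)=0$, so $\partial_uv$ is a section of $\Delta$. The leaves are therefore open subsets of affine subspaces. On each leaf $\varphi$ is affine, since $d\varphi$ is constant there.

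It follows that $x^{-1}F$ agrees near $1$ with the exponential of a neighborhood of $0$ in a linear subspace $V\subset{\rm Lie}\,\T$. Hence $x^{-1}F$ is the Zariski closure of the connected subgroup $\exp V$, and so it is a subtorus. There are only countably many subtori $S'\subset\T$. For each $S'\not\subset S$, the set $\{x\in U\mid S'x\subset U\}$ is a proper closed subset of $U$. If $x$ avoids all these subsets, then $x^{-1}F\subset S$.
\end{proof}

\subsection{The abelian groups}
\begin{proposition}\label{prop:abelian}
Let $A\subset\Aut(X,L)$ be a finite abelian subgroup such that $L$ admits an $A$-linearization. Then the image of $A$ in $\Gamma(X,L)$ has order at most $\nu^{4n}L^n$.
\end{proposition}
\begin{proof}
Choose a basis $s_0,\dots,s_N$ of $H^0(X,H)$ consisting of eigenvectors of $A$, and use it to embed $X$ in $\P^N$. Let $\T\subset\P^N$ be the coordinate torus, let $U=X\cap\T$, and let $\gamma$ and $S$ be as in Lemma~\ref{lem:gauss}. Then $A\subset\T$, and $\gamma$ is $A$-invariant. Since $S\subset\Aut^0(X,L)$ by (2.1), it is enough to bound $[A:A\cap S]$.

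The line bundle $M=K_X+(n+2)H$ is very ample by (2.3)(b). As $\nu^4L-M=\nu^3L-K_X$ is nef, we have $M^n\leq\nu^{4n}L^n$.

We claim that the coordinates of $\gamma$ in a standard affine chart of the Grassmannian are ratios of sections of $M$. Write ${\rm Lie}\,\T=\C^{N+1}/\C(1,\dots,1)$, and choose local coordinates on $X$ and a local trivialization of $H$. The preimage of $\gamma(x)$ in $\C^{N+1}$ is the row space of the matrix whose $i$-th column is
$$
s_i^{-1}\,(s_i,\partial_1s_i,\dots,\partial_ns_i)^{\mathsf T}.
$$
For a set $I$ of $n+1$ indices, the corresponding maximal minor is $p_I=J_I/\prod_{i\in I}s_i$. Here $J_I$ is the determinant of the first jets of the $s_i$ with $i\in I$, so it is a global section of $K_X+(n+1)H$. Fix $I$ with $J_I\neq0$. Up to sign, the coordinates on the chart $p_I\neq0$ are
$$
\frac{p_{I'}}{p_I}=\frac{s_iJ_{I'}}{s_jJ_I},\qquad I'=(I\setminus\{i\})\cup\{j\},\quad i\in I,\quad j\notin I.
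$$
This proves the claim.

By Lemma~\ref{lem:gauss}, the image of $\gamma$ has dimension $r=n-\dim S$. Choose $r$ algebraically independent functions $f_l=u_l/v_l$ among these coordinates, with $u_l,v_l\in H^0(X,M)$. They are invariant under $A$ and $S$. Take $x\in U$ general, so that $df_1,\dots,df_r$ are independent and no $v_l$ vanishes at any point of $Ax$. Let $Z\subset X$ be the common zero locus of the sections $u_l-f_l(x)v_l$.

For each $a\in A$, the locus $Z$ is smooth of dimension $\dim S$ at $ax$ and contains $aSx$. Thus the closure of $aSx$ is an irreducible component of $Z$. Different cosets of $A\cap S$ in $A$ give different components. By (2.2), we get $[A:A\cap S]\leq M^n$.
\end{proof}

\section{The nilpotent case}
In this section we prove the following bound.

\begin{theorem}\label{thm:nilpotent}
Every nilpotent subgroup of $\Gamma(X,L)$ has order at most $B^3$.
\end{theorem}

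\subsection{Admissible pairs}
The integers $n$ and $\nu=n+3$ stay fixed, although the dimension of the manifolds under consideration will drop.

\begin{definition}
A pair $(Z,M)$ is \emph{admissible} if $Z$ is a manifold of dimension at most $n$, the line bundle $M$ is ample, and the vector bundle $T_Z\otimes M^{\otimes2\nu^4}$ is nef. For such a pair we put
$$
\delta(Z,M)=(4\nu^6M)^{\dim Z}.
$$
This is a positive integer, equal to $1$ when $Z$ is a point.
\end{definition}

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item The pair $(X,L)$ is admissible, and $\delta(X,L)\leq B$.
\item If $(Z,M)$ is admissible, then $2\nu^6M$ is very ample.
\item If $(Z,M)$ is admissible and $Z_1$ is a component of the fixed locus of an automorphism of $Z$ of finite order, then $(Z_1,M|_{Z_1})$ is admissible.
\item If $q\colon Z\to Z'$ is a finite \'etale morphism of manifolds and $(Z,q^*M')$ is admissible, then $(Z',M')$ is admissible.
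\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $H$ is very ample, $\Omega_X\otimes H^{\otimes2}$ is globally generated. So is its $(n-1)$-st exterior power, which is $T_X\otimes K_X\otimes H^{\otimes(2n-2)}$. We tensor with the nef line bundle $L-K_X$ and note that $(2n-2)\nu^3+1\leq2\nu^4$. This shows that $(X,L)$ is admissible. The bound on $\delta$ follows from $\nu\geq4$.

(2) The determinant of a nef bundle is nef, so $2n\nu^4M-K_Z$ is nef. Now apply Lemma~\ref{lem:very-ample}, using $2n\nu^4+(n+1)^2\leq2\nu^5$.

(3) The variety $Z_1$ is smooth. Its tangent bundle is the invariant part of $T_Z|_{Z_1}$, and hence a direct summand. Restrictions and quotients of nef bundles are nef.

(4) We have $q^*T_{Z'}=T_Z$, and both ampleness and nefness can be tested after a finite surjective pullback.
\end{proof}

\subsection{Small orbits}
\begin{proposition}\label{prop:orbit}
Let $(Z,M)$ be admissible. Let $N$ be a finite nilpotent group acting on $Z$, with $g^*M\cong M$ for all $g\in N$. Then $N$ has an orbit with at most $\delta(Z,M)^2$ points.
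\end{proposition}
\begin{proof}
We use induction on $\dim Z+|N|$, and we write $\delta=\delta(Z,M)$. We may assume that $N$ is nontrivial and acts faithfully. Let $z\in N$ be a central element of prime order $p$.

{\it Case 1: $z$ has a fixed point.}
Let $Z_1,\dots,Z_s$ be the components of its fixed locus. They have smaller dimension than $Z$, and the pairs $(Z_i,M|_{Z_i})$ are admissible by Lemma~\ref{lem:admissible}(3). Put $\delta_i=\delta(Z_i,M|_{Z_i})$.

By Lemma~\ref{lem:admissible}(2), the line bundle $E=2\nu^6M$ is very ample. The fixed locus of $z$ is therefore the common zero locus of the sections
$$
u\otimes z^*v-v\otimes z^*u,\qquad u,v\in H^0(Z,E),
$$
of $E\otimes z^*E\cong4\nu^6M$. By (2.2), we have $\sum_i\delta_i\leq\delta$.

Since $z$ is central, $N$ permutes the $Z_i$, and it preserves the numbers $\delta_i$. Let $c$ be the index in $N$ of the stabilizer of $Z_1$. Then $c\delta_1\leq\delta$. By induction, this stabilizer has an orbit on $Z_1$ with at most $\delta_1^2$ points. The corresponding $N$-orbit has at most $c\delta_1^2\leq\delta^2$ points.

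{\it Case 2: $z$ has no fixed point.}
The quotient map $q\colon Z\to Z'=Z/\langle z\rangle$ is \'etale of degree $p$. After rescaling, an isomorphism $z^*M\cong M$ defines a $\langle z\rangle$-linearization of $M$. Hence $M\cong q^*M'$ for some line bundle $M'$ on $Z'$. The pair $(Z',M')$ is admissible by Lemma~\ref{lem:admissible}(4), and $\delta(Z',M')=\delta/p$.

The kernel of $q^*\colon\Pic(Z')\to\Pic(Z)$ is the character group of $\langle z\rangle$. So there are exactly $p$ choices for the class of $M'$, and $N/\langle z\rangle$ permutes them. The stabilizer of the class of $M'$ thus has index at most $p$. By induction, it has an orbit on $Z'$ with at most $(\delta/p)^2$ points. The corresponding $N/\langle z\rangle$-orbit has at most $p(\delta/p)^2$ points. Its preimage in $Z$ is an $N$-orbit with at most $\delta^2$ points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nilpotent}}
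\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
By (2.1), the given subgroup is the image of a finite nilpotent group $N\subset\Aut(X,L)$. By Lemma~\ref{lem:admissible}(1) and Proposition~\ref{prop:orbit}, there is a point $x\in X$ whose stabilizer $N_x$ has index at most $B^2$ in $N$.

The group $N_x$ acts faithfully on $T_xX\cong\C^n$. Representations of finite nilpotent groups are monomial, so $N_x$ has an abelian subgroup $A$ of index at most $n!$. Each element of $A$ has a unique lift to $L$ that is the identity on the fiber over $x$, and these lifts form an $A$-linearization. By Proposition~\ref{prop:abelian}, the image of $N$ in $\Gamma(X,L)$ has order at most
$$
B^2\cdot n!\cdot\nu^{4n}L^n\leq B^3.\qedhere
$$
\end{proof}

\section{The nonnilpotent cases}
The first lemma is a standard consequence of the theorem of P\'alfy~\cite{Pal82} and Wolf~\cite{Wol82}.

\begin{lemma}\label{lem:solvable}
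Let $R$ be a finite solvable group with Fitting subgroup $F$. Then $|R|\leq|F|^{13/4}$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the Frattini subgroup of $R$. By Gasch\"utz's theorem, $F/\Phi$ is a faithful completely reducible $R/F$-module, possibly of mixed characteristic~\cite[Theorem~1.12]{MW93}. A solvable group with a finite faithful completely reducible module $V$ has order at most $|V|^{9/4}$~\cite[Theorem~3.5]{MW93}. Hence $|R/F|\leq|F|^{9/4}$.
\end{proof}

We use the classification of finite simple groups through the following facts about a nonabelian finite simple group $S$. Let $\mu$ be the order of the Monster.
\begin{enumerate}
\item[(i)] The group $S$ is alternating, or of Lie type, or of order at most $\mu$.
\item[(ii)] It contains a subgroup $C_2^2$.
\item[(iii)] It is generated by two elements~\cite{AG84}, so $|\Aut(S)|\leq|S|^2$.
\item[(iv)] If $S$ is of Lie type in characteristic $p$ and $P$ is a Sylow $p$-subgroup, then $|S|\leq|P|^3$. This follows from the order formulas~\cite{Atlas}.
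\end{enumerate}

\begin{lemma}\label{lem:general}
Let $G$ be a finite group, and let $r,\sigma\geq1$. Suppose that $G$ has sectional $2$-rank at most $r$ and that all its solvable subgroups have order at most $\sigma$. Then
$$
|G|\leq\sigma^6(4r)^{9r}\mu^r.
$$
\end{lemma}
\begin{proof}
Let $R$ be the largest solvable normal subgroup of $G$. The socle of $G/R$ is a product $S_1\times\cdots\times S_t$ of nonabelian simple groups, and $G/R$ acts faithfully on it by conjugation. By (iii),
$$
|G|\leq|R|\cdot t!\cdot\prod_{i=1}^t|S_i|^2.
$$
By (ii), we have $2t\leq r$, and so $t!\leq(4r)^r$. We assign each $S_i$ to one of the three types in (i).

The factors of order at most $\mu$ contribute at most $\mu^{2t}\leq\mu^r$ to the product.

For $m\geq5$, the alternating group of degree $m$ contains an elementary abelian $2$-group of rank $2\lfloor m/4\rfloor\geq m/4$. So the degrees of the alternating factors add up to at most $4r$, and these factors contribute at most $(4r)^{8r}$.

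In each factor of Lie type, choose a Sylow subgroup for the defining characteristic, and let $P$ be the product of these subgroups. By (iv), the factors of Lie type contribute at most $|P|^6$. The preimage of $P$ in $G$ is solvable, so $|R||P|\leq\sigma$, and hence $|R||P|^6\leq\sigma^6$. Multiplying these bounds proves the lemma.
\end{proof}

To bound the sectional $2$-rank, we apply the following result to quotients of $X$.

\begin{theorem}[{\cite[Corollary~9]{KZ24}}]\label{thm:KZ}
Let a finite abelian $p$-group act faithfully on a manifold $Y$ of dimension $n$. Then its rank is at most $v_p\bigl(\chi(Y,\cO_Y)\bigr)+pn/(p-1)$, where $v_p$ is the $p$-adic valuation.
\end{theorem}

\begin{lemma}\label{lem:rank}
Under the assumptions of Theorem~\ref{thm:polarized}\textup{(2)}, the sectional $2$-rank of $\Gamma(X,L)$ is at most $3n$.
\end{lemma}
\begin{proof}
By (2.1), a section $C_2^r$ of $\Gamma(X,L)$ has the form $G/K$ for finite subgroups $K\triangleleft G$ of $\Aut(X)$. It acts faithfully on $X/K$, and therefore on an equivariant resolution $Y$ of $X/K$. Quotient singularities are rational, so $H^i(Y,\cO_Y)=H^i(X,\cO_X)^K$. These groups vanish for odd $i$, and hence
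$$
1\leq\chi(Y,\cO_Y)\leq\chi(X,\cO_X)\leq2^n.
$$
Theorem~\ref{thm:KZ} gives $r\leq n+2n$.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
By Theorem~\ref{thm:nilpotent} and Lemma~\ref{lem:solvable}, a solvable subgroup of $\Gamma(X,L)$ has order at most $B^{39/4}\leq B^{10}$. This proves (1).

Under the assumptions of (2), Lemmas~\ref{lem:general} and~\ref{lem:rank} give
$$
|\Gamma(X,L)|\leq(n+3)^{420n}(12n)^{27n}\mu^{3n}(L^n)^{60}.
$$
Since $n\geq2$, this proves (2).

In general, a Sylow $2$-subgroup of $\Gamma(X,L)$ has order at most $B^3$ by Theorem~\ref{thm:nilpotent}. So Lemma~\ref{lem:general} applies with $\sigma=B^{10}$ and $r=3\log_2B$. As $B\geq5^{14}$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Kodaira vanishing, $H^i(X,\cO_X)=0$ for $i>0$. So Theorem~\ref{thm:polarized}(2) applies with $L=-K_X$, and $\Gamma(X,L)=\Aut(X)/\Aut^0(X)$. If $X$ has Picard number one, then $(-K_X)^n\leq(n(n+1))^n$ by the theorem of Campana, Nadel, and Koll\'ar--Miyaoka--Mori (see~\cite[Chapter~5]{Deb01}). If $X$ is K\"ahler--Einstein, then $(-K_X)^n\leq(n+1)^n$ by Fujita's theorem~\cite{Fuj18}. In both cases $(-K_X)^n\leq n^{3n}$, and the theorem follows after increasing $C$.
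\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For (1), take $r=3$, $k=\lfloor(n+1)/3\rfloor$, and $s=n+1-3(k-1)$ in Example~\ref{ex:tower}. Then $k\geq2$ and $s\geq3$, and $X(k,r,s)$ has dimension $n$. Since $k\geq(n-1)/3$, we have
$$
ks+\frac{3k(k-1)}2\geq\frac{3k(k+1)}2\geq\frac{(n-1)(n+2)}6\geq\frac{n^2}6.
$$
Proposition~\ref{prop:tower} gives the assertion.

For (2), take $k=\rho$, $r=\lfloor n/\log n\rfloor$, and $s=n+1-(\rho-1)r$. For large $n$ we have $s\geq r\geq4$ and $s=(1-o(1))n$. By Proposition~\ref{prop:tower}, the Picard number is $\rho$, and the automorphism group is finite of order at least $s!\,r^{\rho s}=n^{(\rho+1-o(1))n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
A birationally superrigid Fano manifold $X$ has Picard number one and satisfies $\Bir(X)=\Aut(X)$. A nontrivial action of a connected linear algebraic group would make $X$ ruled, contrary to rigidity. So $\Aut^0(X)$ is trivial, and Theorem~\ref{thm:main} gives the upper bound. The Fermat hypersurface of degree $n+1$ in $\P^{n+1}$ is birationally superrigid for $n\geq3$ (\cite{IM71}, \cite{dF13}). By~\eqref{eq:fermat}, it has at least $n^nn!\geq(n^2/e)^n$ automorphisms.
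\end{proof}

\begin{remark}\label{rem:open}
The constant $C$ that the proof gives in Theorem~\ref{thm:main} is large, whereas~\eqref{eq:fermat} only forces $C\geq2$. We do not know whether $2+o(1)$ is the correct exponent for Picard number one. The Fermat hypersurface is not the exact maximum for large $n$: the double cover of $\P^n$ branched along the Fermat hypersurface of degree $2n$ is a Fano manifold of Picard number one with $2(2n)^n(n+1)!$ automorphisms.

For arbitrary Fano manifolds, Theorem~\ref{thm:polarized}(2) reduces the problem to bounding the degree. An inequality $(-K_X)^n\leq\exp(O(n^2))$ would show that Theorem~\ref{thm:examples}(1) has the optimal order of growth.
\end{remark}

\begin{thebibliography}{KMM92}

\bibitem[AS95]{AS95}
U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[AG84]{AG84}
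M. Aschbacher and R. Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem[Atlas]{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[BS64]{BS64}
A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[BSU13]{BSU13}
M. Brion, P. Samuel and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[CS95]{CS95}
F. Catanese and M. Schneider, \emph{Polynomial bounds for abelian groups of automorphisms}, Compositio Math. \textbf{97} (1995), 1--15.

\bibitem[Col07]{Col07}
M. J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory \textbf{10} (2007), 411--423.

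\bibitem[Deb01]{Deb01}
O. Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[dF13]{dF13}
T. de Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. \textbf{192} (2013), 533--566; erratum, \textbf{203} (2016), 675--680.

\bibitem[EJM23]{EJM23}
L. Esser, L. Ji and J. Moraga, \emph{Symmetries of Fano varieties}, arXiv:2308.12958.

\bibitem[EL25]{EL25}
L. Esser and J. Li, \emph{Hypersurfaces with large automorphism groups}, Trans. Amer. Math. Soc. \textbf{378} (2025), 3667--3698.

\bibitem[Fuj18]{Fuj18}
K. Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[Ful98]{Ful98}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GH79]{GH79}
P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 355--452.

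\bibitem[HMX13]{HMX13}
C. D. Hacon, J. McKernan and C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem[Huh13]{Huh13}
J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[IM71]{IM71}
V. A. Iskovskikh and Yu. I. Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Math. USSR-Sb. \textbf{15} (1971), 141--166.

\bibitem[Kap91]{Kap91}
M. M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[KMM92]{KMM92}
J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[KZ24]{KZ24}
J. Koll\'ar and Z. Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

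\bibitem[Kon24]{Kon24}
N. Konovalov, \emph{On the automorphism groups of smooth Fano threefolds}, arXiv:2406.03584.

\bibitem[KPS18]{KPS18}
A. Kuznetsov, Yu. Prokhorov and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[Laz04]{Laz04}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[MW93]{MW93}
O. Manz and T. R. Wolf, \emph{Representations of solvable groups}, London Math. Soc. Lecture Note Ser. \textbf{185}, Cambridge University Press, 1993.

\bibitem[MM63]{MM63}
H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963), 347--361.

\bibitem[P\'al82]{Pal82}
P. P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra \textbf{77} (1982), 127--137.

\bibitem[PS17]{PS17}
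Yu. Prokhorov and C. Shramov, \emph{Jordan constant for Cremona group of rank 3}, Mosc. Math. J. \textbf{17} (2017), 457--509.

\bibitem[Sza96]{Sza96}
E. Szab\'o, \emph{Bounding automorphism groups}, Math. Ann. \textbf{304} (1996), 801--811.

\bibitem[Tia87]{Tia87}
G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Wol82]{Wol82}
T. R. Wolf, \emph{Solvable and nilpotent subgroups of $\GL(n,q^m)$}, Canad. J. Math. \textbf{34} (1982), 1097--1111.

\bibitem[Xia96]{Xia96}
G. Xiao, \emph{Linear bound for abelian automorphisms of varieties of general type}, J. Reine Angew. Math. \textbf{476} (1996), 201--207.

\bibitem[YYZ25]{YYZ25}
S. Yang, X. Yu and Z. Zhu, \emph{On automorphism groups of smooth hypersurfaces}, J. Algebraic Geom. \textbf{34} (2025), 579--611.

\bibitem[Zha07]{Zha07}
D.-Q. Zhang, \emph{Small bound for birational automorphism groups of algebraic varieties} (with an appendix by Y. Kawamata), Math. Ann. \textbf{339} (2007), 957--975.

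\bibitem[Zhu26]{Zhu26}
Z. Zhu, \emph{Automorphism groups of smooth quartic threefolds}, arXiv:2610.39627.

\end{thebibliography}
\end{document}
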